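\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Diophantine sets in function fields with an endomorphism]{Diophantine subsets of rational function fields with a non-surjective endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

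\begin{abstract}
Let $k$ be any field of characteristic zero and let $\sigma$ be a non-surjective $k$-endomorphism of $k(t)$, such as $x(t)\mapsto x(t^2)$. We prove that the rings of $S$-integers are both existentially and universally definable in the difference field $(k(t),\sigma)$. We then determine all of its existentially definable sets. When $k$ is finitely generated they are the recursively enumerable sets. When $k=\CC$ they are the computable unions of constructible families.
\end{abstract}

\maketitle

\section{Introduction}

The negative solution of Hilbert's Tenth Problem comes from a description of all diophantine sets. By the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem \cite{Mat70}, a subset of $\NN^m$ is diophantine exactly when it is listable, that is, recursively enumerable. For a field, the first step towards such a description is to define its subrings of integral elements.

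Eisentr\"ager and Morrison \cite{EM} gave a universal definition of the $S$-integers of a global function field of odd characteristic. They pointed to the existential definability of $\FF_q[t]$ in $\FF_q(t)$ as the harder problem. That problem and its analogue over $\QQ$ have recently been solved. For $\ZZ$ in $\QQ$, see Bhargava and Burungale \cite{BB}. Pasten and Vidaux \cite{PV} treated $\FF_q(t)$ for $q\equiv3\pmod 4$, with an extension to global function fields, and Fehm \cite{Feh} treated all $q$. With Demeyer's theorem \cite{Dem07}, it follows that every listable subset of $\FF_q(t)$ is diophantine.

In characteristic zero the picture is different. The DPRM theorem holds for $\ZZ[t]$ \cite{Den78} and for polynomial rings over number fields \cite{Dem10}. Daans and Dittmann \cite{DD} gave universal definitions of $S$-integers in function fields over number fields. But Koll\'ar \cite{Kol} conjectured that a diophantine subset of $\CC(t)$ containing the general polynomial of infinitely many degrees is cofinite, which rules out an existential definition of $\CC[t]$.

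The obvious thing that $\FF_q(t)$ has and $\CC(t)$ lacks is the Frobenius map $x(t)\mapsto x(t^q)$. We show that every non-invertible substitution can take its place, over every constant field of characteristic zero.

Throughout, $k$ is a field of characteristic zero, $K=k(t)$, and $\varphi\in K$ has degree at least $2$. We put
\[
\sigma:K\to K,\qquad \sigma x=x\circ\varphi .
\]
These are all the non-surjective $k$-endomorphisms of $K$.

\begin{defn}
A subset of $K^m$ is \emph{$\sigma$-diophantine} if it is a projection of the set of solutions in $K$ of finitely many polynomial equations, with coefficients in $K$, in unknowns $y_1,\ldots,y_n$ and their images $\sigma y_1,\ldots,\sigma y_n$.
\end{defn}

These are the sets existentially definable with parameters in $(K,+,\cdot,\sigma)$. For a set $S$ of primes of $K$, let $\OO_S$ be the ring of functions with no poles outside $S$. Our first result is the following.

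\begin{thm}\label{Sint}
For every finite nonempty set $S$ of primes of $K$, both $\OO_S$ and $K\setminus\OO_S$ are $\sigma$-diophantine. In particular, $\CC[t]$ is existentially and universally definable in $(\CC(t),\sigma)$.
\end{thm}

To describe all $\sigma$-diophantine sets we need a notion of listability that makes sense for uncountable $k$. A \emph{coefficient vector of degree $d$} for $x\in K^m$ is the list of the $2m(d+1)$ coefficients of polynomials $f_1,\ldots,f_{2m}$ of degree at most $d$ with $f_{m+i}\ne0$ and $x_i=f_i/f_{m+i}$.

\begin{defn}\label{listable}
A set $D\subseteq K^m$ is \emph{$k$-listable} if there are $\gamma_1,\ldots,\gamma_e\in k$ and a computable sequence $(d_j,\Sigma_j)_{j\ge0}$ with the following properties. Each $\Sigma_j$ is a finite system of polynomial equations over $\ZZ$. A tuple $x$ lies in $D$ if and only if, for some $j$, it has a coefficient vector $a$ of degree $d_j$ such that $(\gamma,a)$ extends to a solution of $\Sigma_j$ in $k$.
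\end{defn}

For algebraically closed $k$ this says that $D$ is the union of a computable sequence of constructible families, all defined over one finitely generated subfield. Our main theorem is:

\begin{thm}\label{main}
A subset of $K^m$ is $\sigma$-diophantine if and only if it is $k$-listable.
\end{thm}

Thus the class of $\sigma$-diophantine sets does not depend on $\varphi$, and it contains the graphs of $d/dt$ and of every substitution. We also obtain the DPRM theorem in its usual form, and with it the analogues of the other two theorems of \cite{EM}.

\begin{thm}\label{fg}
If $k$ is finitely generated over $\QQ$, then a subset of $K^m$ is $\sigma$-diophantine if and only if it is listable. If $k$ is a number field, this applies to the set of non-squares of $K$ and to the set of pairs $(x,y)\in K^\times\times K^\times$ for which $x$ is not a norm from $K(\sqrt y)$.
\end{thm}

These theorems use $\sigma$ in an essential way. They do not settle the decidability of the existential or the first-order theory of the pure field $\CC(t)$; see \cite{DF} for recent work on that field.

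The proof rests on expansions in the iterates of $\varphi$, which play the role of digit expansions. A linear equation in $\sigma$ that involves few digits has no solutions with unwanted poles, because each such pole would produce two more. The difficulty is to find enough solutions. We encode an arbitrary string of digits by a longer string in few digits. One equation produces the encoded string, and two more decode it.

Two ingredients have precedents in characteristic $p$. Solutions built from cyclic shifts of digits occur in the curves with many points of Abramovich and Voloch \cite{AV}. Our use of the equation $\sigma g-g=h$ to define iterates is modelled on Pheidas's use of Artin--Schreier equations \cite{Ph91}.

Section~\ref{sec:iter} defines the set of iterates of $\varphi$, and Section~\ref{sec:poly} defines a polynomial ring. In Section~\ref{sec:list} we define composition and deduce the three theorems.

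\section{Iterates of a rational function}\label{sec:iter}

\subsection{Background and normalizations}\label{norm}

The $\sigma$-diophantine sets are closed under projections and under finite unions and intersections, and we may use inequations in defining them. We write $\deg x$ for the degree of $x$ as a map $\PP^1\to\PP^1$. Constants, including $0$, have degree $0$. Since $\deg\sigma x=\deg\varphi\cdot\deg x$, the field $k$ is defined by $\sigma x=x$.

A \emph{point} is an element of $\PP^1(\bar k)$, and we extend $\sigma$ to $\bar k(t)$ so that it fixes $\bar k$. The $n$-th iterate of $\varphi$ is $\varphi^n$. As an element of $K$ it is denoted by $t_n=\sigma^nt$.

\begin{lem}\label{normalize}
After replacing $k$ by a finite extension, $\sigma$ by a power, and $t$ by another generator of $K$ over $k$, we may assume the following.
\begin{enumerate}[\upshape(N1)]
\item The points $0$ and $\infty$ are fixed by $\varphi$, and $\varphi$ is unramified at both.
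\item Some $c\in k$ has infinite forward orbit.
\item The degree of $\varphi$ is $q=s^2$ with $s\ge3$, and every point has either exactly one preimage or at least $s+3$ preimages.
\end{enumerate}
\end{lem}

\begin{proof}
Embed the field generated by the coefficients of $\varphi$ in $\CC$. A complex rational map of degree at least $2$ has infinitely many repelling periodic points \cite[Theorem 14.1]{Mil}. They are algebraic over its field of definition. Moving two of them to $0$ and $\infty$ and passing to an iterate gives (N1).

The coefficients of $\varphi$ and the inverse of its resultant generate a finitely generated $\QQ$-algebra. A homomorphism from this algebra to $\overline\QQ$ specializes $\varphi$ to a map of the same degree over a number field. By Northcott's theorem \cite{Nor}, only finitely many integers have finite orbit under the specialized map. Any other integer $c$ satisfies (N2).

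Both properties pass to iterates. Let $D=\deg\varphi$ and let $z$ be a point. Suppose first that the backward orbit $B=\bigcup_{n\ge0}\varphi^{-n}(z)$ is finite. Since $\varphi^{-1}(B)\subseteq B$, each point of $B$ has exactly one preimage, so $z$ has one preimage under every iterate.

Otherwise $B_2=\{z\}\cup\varphi^{-1}(z)\cup\varphi^{-2}(z)$ has at least three elements. The Riemann--Hurwitz formula gives $|\varphi^{-(N-2)}(B_2)|\ge D^{N-2}$. As $|\varphi^{-n}(z)|$ is nondecreasing in $n$, we get $|\varphi^{-N}(z)|\ge D^{N-2}/3$. For large even $N$ this is at least $D^{N/2}+3$, so $\varphi^N$ satisfies (N3).
\end{proof}

We assume (N1)--(N3) until Corollary~\ref{compgeneral}, where they are removed. They remain true if $t$ is replaced by $1/t$.

\subsection{The set of iterates}

Write $x\sim y$ if $x-y=\sigma g-g$ for some $g\in K$. This is a $\sigma$-diophantine equivalence relation, and $x\sim\sigma x$ for all $x$.

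Two points $z,z'$ lie in the same \emph{grand orbit} if $\varphi^i(z)=\varphi^j(z')$ for some $i,j\ge0$. Call a grand orbit \emph{wandering} if it contains no periodic point. Fix a base point $z_0$ in a wandering grand orbit. The \emph{level} of a point $z$ of that orbit is $i-j$, where $\varphi^i(z)=\varphi^j(z_0)$. This is well defined, and $\varphi$ lowers the level by one. In the grand orbit of $c$ we take $z_0=c$.

\begin{lem}\label{levels}
Suppose that $h\sim0$.
\begin{enumerate}
\item If the poles of $h$ in a wandering grand orbit $\Omega$ all have the same level, then $h$ has no poles in $\Omega$.
\item If $h$ is constant, then $h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=\sigma g-g$. If $g$ has no poles in $\Omega$, neither does $h$. Otherwise let $a\le b$ be the least and greatest levels of these poles. For $\sigma g$ the corresponding levels are $a+1$ and $b+1$. Hence $h$ has poles at the two distinct levels $a$ and $b+1$. This proves (1). If $h$ is constant, then $\deg\sigma g=\deg g$, so $g$ is constant and $h=0$.
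\end{proof}

\begin{prop}\label{iterates}
The set $I=\{t_n:n\ge0\}$ is $\sigma$-diophantine. It consists of the $u\in K\setminus k$ such that
\[
\sigma u=\varphi(u)\qquad\text{and}\qquad\frac1{u-c}\sim\frac1{t-c}.
\]
\end{prop}

\begin{proof}
Each $t_n$ satisfies both conditions. Conversely, the first condition says that $u$ commutes with $\varphi$. If $u(z)=c$, then $u(\varphi^i(z))=\varphi^i(c)$ for all $i$, so the grand orbit of $z$ is wandering. If also $u(z')=c$ and $\varphi^i(z)=\varphi^j(z')$, then $\varphi^i(c)=\varphi^j(c)$ and so $i=j$. Thus the poles of $1/(u-c)$ in any one grand orbit have a common level.

By the second condition and Lemma~\ref{levels}(1), all these poles lie in the grand orbit of $c$. Write their level as $j-i$, where $i,j\ge0$ and one of $i,j$ is zero. Then
\[
h=\frac1{\sigma^iu-c}-\frac1{t_j-c}
\]
satisfies $h\sim0$, and all its poles lie at level $j$ of that orbit. Lemma~\ref{levels} gives $h=0$, that is, $\sigma^iu=t_j$. Comparing degrees excludes $i>0=j$. Hence $u=t_j$.
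\end{proof}

\section{Polynomials are $\sigma$-diophantine}\label{sec:poly}

We first define a ring that may be larger than $k[t]$, and then remove the extra poles.

\subsection{Notation and digit expansions}

Let $\TT=\bigcup_{n\ge0}\varphi^{-n}(\infty)$. Since $\infty$ is fixed, $\varphi^{-1}(\TT)=\TT$. Let $R\subseteq K$ be the ring of functions whose poles all lie in $\TT$. It contains $I$.

For a word $w=w_0\cdots w_{m-1}$ whose letters are nonnegative integers, put
\[
[w]=t_0^{w_0}t_1^{w_1}\cdots t_{m-1}^{w_{m-1}}.
\]
Inside the brackets, commas denote concatenation. Thus $[w,w']=[w]\,\sigma^m[w']$ when $w$ has length $m$. The empty word has value $1$.

\begin{lem}\label{span}
Every $f\in R$ is, for all large $m$, a $k$-linear combination of the elements $[w]$ with $w\in\{0,\ldots,q-1\}^m$.
\end{lem}

\begin{proof}
The elements $1,t,\ldots,t^{q-1}$ form a basis of $K$ over $\sigma K$. So the $q^m$ elements $[w]$ form a basis of $K$ over $\sigma^mK$, and in particular are independent over $k$. They lie in the Riemann--Roch space of
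\[
\Delta_m=(q-1)\sum_{j<m}(\varphi^j)^*(\infty).
\]
This divisor has degree $q^m-1$, so they span that space. If $\varphi^n(z)=\infty$, then $z$ has multiplicity at least $m-n$ in $\Delta_m$. Hence the space contains $f$ for large $m$.
\end{proof}

\subsection{Controlling poles with linear equations}

\begin{lem}\label{poles}
Let $X_{i,d}\in K$, where $0\le d\le s+1$ and $i$ runs over a finite set. Suppose that each of the elements
\[
F_i=\sum_{d=0}^{s+1}t^d\,\sigma X_{i,d}
\]
lies in the $R$-module generated by all the $X_{i',d}$. Then every $X_{i,d}$ lies in $R$.
\end{lem}

\begin{proof}
Suppose not. Let $m\ge1$ be the largest order of a pole of any $X_{i,d}$ outside $\TT$. Let $Z$ be the finite nonempty set of points outside $\TT$ where some $X_{i,d}$ has a pole of order $m$. By hypothesis, a pole of $F_i$ outside $\TT$ has order at most $m$, and it lies in $Z$ if its order is $m$.

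Take $z\in Z$, and choose $i$ such that some $X_{i,d}$ has a pole of order $m$ at $z$. Let $a_d$ be the value of $(t-z)^mX_{i,d}$ at $z$. Then $p(t)=\sum_da_dt^d$ is a nonzero polynomial of degree at most $s+1$. Let $y$ be a preimage of $z$, with ramification index $e$. It lies outside $\TT$, and in the local ring at $y$ we have
\begin{equation}\label{local}
(\varphi-z)^mF_i\equiv p(t)\pmod{(t-y)^e}.
\end{equation}

If $y$ is the only preimage of $z$, then $e=q>s+1$. By \eqref{local}, $F_i$ then has a pole at $y$ of order at least $qm-s-1>m$, which is impossible.

So $z$ has at least $s+3$ preimages, and $p(y)\ne0$ for at least two of them. At such a point $F_i$ has a pole of order $em\ge m$, so $y\in Z$. Thus every point of $Z$ has at least two preimages in $Z$. This gives $|Z|\ge2|Z|$, a contradiction.
\end{proof}

\subsection{Producing enough solutions}

The next lemma is the decoding step. Its equation reads a word $a$ until it meets the marker $s$, and writes the letters of $a$ as exponents of $h,\sigma h,\sigma^2h,\ldots$.

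\begin{lem}\label{decode}
Let $a\in\{0,\ldots,s-1\}^m$ and $g,h\in K$. There are $Y_0,\ldots,Y_s\in K$ such that
\[
\sum_{d=0}^st^d\,\sigma Y_d=[a,s]\,\sigma^{m+1}g+\sum_{d=0}^{s-1}(\sigma^mh)^dY_d
\qquad\text{and}\qquad
Y_s=g\prod_{i<m}(\sigma^ih)^{a_i}.
\]
\end{lem}

\begin{proof}
Put $a_m=s$. For $0\le j\le m$ define
\[
H_j=[a_{j+1}\cdots a_m]\cdot\sigma^{m-j}\Bigl(g\prod_{i<j}(\sigma^ih)^{a_i}\Bigr),
\qquad G_j=t^{a_j}\,\sigma H_j.
\]
Then $G_0=[a,s]\,\sigma^{m+1}g$, and $G_{j+1}=(\sigma^mh)^{a_j}H_j$ for $j<m$. Let $Y_d$ be the sum of the $H_j$ with $a_j=d$. Both sides of the first equation equal $G_0+\cdots+G_m$, and $Y_s=H_m$.
\end{proof}

\begin{prop}\label{R}
The ring $R$ is $\sigma$-diophantine. An element $f$ lies in $R$ if and only if there are $u_1,u_2,u_3\in I$ for which the system
\begin{align}
\sum_{d=0}^{s+1}t^d\,\sigma X_d&=\sum_{d=0}^{s+1}u_1^dX_d,\label{eq1}\\
\sum_{d=0}^{s}t^d\,\sigma Y_d&=X_{s+1}+\sum_{d=0}^{s-1}u_2^dY_d,\label{eq2}\\
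\sum_{d=0}^{s}t^d\,\sigma Z_d&=Y_s+\sum_{d=0}^{s-1}u_3^{sd}Z_d\label{eq3}
\end{align}
has a solution in $K$ with $Z_s=f$.
\end{prop}

\begin{proof}
The condition is $\sigma$-diophantine by Proposition~\ref{iterates}. Since $I\subseteq R$, Lemma~\ref{poles} shows that it implies $f\in R$.

Conversely, let $f\in R$ and choose $m$ as in Lemma~\ref{span}. Take
\[
u_1=t_{2m+2},\qquad u_2=t_{2m+1},\qquad u_3=t_m.
\]
The system is now homogeneous and $k$-linear, so we may assume $f=[w]$ with $w\in\{0,\ldots,q-1\}^m$. Write $w_j=a_j+sb_j$ with $0\le a_j,b_j<s$. Then $f=[a][b]^s$.

Consider the word $(s+1,a,s,b,s)$ of length $2m+3$ and its $2m+3$ cyclic rotations. Let $X_d$ be the sum of $[\nu]$ over the rotations of the form $(d,\nu)$. The left side of \eqref{eq1} is the sum of the $[d,\nu]$. Each $\nu$ has length $2m+2$, so the right side is the sum of the $[\nu,d]$. Both sums run over all rotations, so \eqref{eq1} holds. The letter $s+1$ occurs only once, and therefore
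\[
X_{s+1}=[a,s,b,s]=[a,s]\,\sigma^{m+1}[b,s].
\]

Apply Lemma~\ref{decode} to the word $a$, with $g=[b,s]$ and $h=t_{m+1}$. It gives a solution of \eqref{eq2} with $Y_s=[b,s]\,\sigma^{m+1}[a]$. Apply it again to the word $b$, with $g=[a]$ and $h=t^s$. It gives a solution of \eqref{eq3} with $Z_s=[a][b]^s=f$.
\end{proof}

\begin{rmk}
The same three equations give a short proof of the theorem of \cite{PV,Feh} that $k[t]$ is diophantine in the pure field $k(t)$ when $k$ is finite of characteristic $p$. Take $\varphi=t^q$, where $q=s^2\ge9$ is a power of $|k|$. Then $\sigma x=x^q$, every point has one preimage, and $R=k[t]$. The three lemmas of this section hold as written. In place of $I$ one can use the larger set $\{t^{p^n}:n\ge0\}\subseteq R$, which is diophantine by \cite{Ph91,Vid}.
\end{rmk}

\subsection{Removing the remaining poles}

Let $\TT'=\bigcup_n\varphi^{-n}(0)$, which is disjoint from $\TT$. Let $R'$ be the ring of functions whose poles lie in $\TT'$. It is $\sigma$-diophantine by Proposition~\ref{R} applied to the generator $1/t$.

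Define $T:K\to K$ by $\sigma(Tx)=\Tr_{K/\sigma K}(x)$. Its graph is $\sigma$-diophantine, since $x=\sum_{d<q}t^d\sigma x_d$ implies $Tx=\sum_{d<q}T(t^d)x_d$. If $x$ is regular at every preimage of a point $z$, then $Tx$ is regular at $z$.

\begin{prop}\label{poly}
The rings $k[t]$ and $k[1/t]$ are $\sigma$-diophantine. In fact,
\[
k[t]=\{f\in R: f-T(af)\in R'\text{ for some }a\in R'\}.
\]
\end{prop}

\begin{proof}
Suppose $f\in R$ is not a polynomial. Among its finite poles, choose $z$ for which the least $n$ with $\varphi^n(z)=\infty$ is as large as possible. Then $f$ is regular at every preimage of $z$, and so is every $a\in R'$. Hence $f-T(af)$ has a pole at $z$ and does not lie in $R'$.

Now let $f$ be a nonzero polynomial. By (N1), $\sigma f/f$ is regular at $\infty$. Truncating its expansion there gives $a\in k[1/t]\subseteq R'$ such that $af-\sigma f$ is regular at $\infty$. The poles of $af$ lie in $\{0,\infty\}$, hence so do those of $T(af)$.

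Near $\infty$, write $T(af)$ as the sum of the local traces from the points of $\varphi^{-1}(\infty)$. The finite points contribute regular terms. By (N1), $\sigma$ induces an automorphism of the valued field $k((1/t))$, and the point $\infty$ contributes $\sigma^{-1}(af)$. This differs from $f$ by a regular term. So $f-T(af)$ has no pole other than $0$ and lies in $R'$.

The statement for $k[1/t]$ follows by symmetry.
\end{proof}

\begin{cor}\label{degrees}
Divisibility and coprimality in $k[t]$ are $\sigma$-diophantine. So is every linear inequality with integer coefficients between the degrees of elements of $K$.
\end{cor}

\begin{proof}
The first statement follows from Proposition~\ref{poly} and B\'ezout's identity. The valuation ring $V$ at $\infty$ is the set of $x$ with $x(1+b/t)=a$ for some $a,b\in k[1/t]$. So it is $\sigma$-diophantine.

Given $x\in K$, write $x=f/g$ with $f,g$ coprime polynomials. Choose a nonzero $p\in\{f,g\}$ with $f/p,\,g/p\in V$. Then $\deg p=\deg x$. A linear inequality between degrees says that a quotient of products of such polynomials and a power of $t$ lies in $V$.
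\end{proof}

\section{Listable sets are $\sigma$-diophantine}\label{sec:list}

\subsection{Composition}

We first iterate $\sigma$ a variable number of times.

\begin{lem}\label{sigman}
The set $\{(f,t_n,\sigma^nf):f\in k[t],\ n\ge0\}$ is $\sigma$-diophantine.
\end{lem}

\begin{proof}
Let $f\in k[t]$ and $u,y\in R$. We claim that $(f,u,y)$ lies in this set if and only if there are $t_L,t_M\in I$ with $L\ge M$ such that both pairs $(x,x')=(t,u)$ and $(x,x')=(f,y)$ satisfy
\[
2\deg x<\deg t_M,\qquad 2\deg x'<\deg t_L,\qquad\frac{x'}{t_L-c}\sim\frac{x}{t_M-c}.
\]
These conditions are $\sigma$-diophantine. For $(f,t_n,\sigma^nf)$ they hold with $M$ large and $L=M+n$.

Conversely, put $n=L-M$ and $h=x'-\sigma^nx$. Then $h/(t_L-c)\sim0$. Since $h\in R$, it has no poles in the grand orbit of $c$. The zeros of $t_L-c$ all lie at level $L$ of that orbit. By Lemma~\ref{levels}, $h$ vanishes on the whole zero divisor of $t_L-c$, which has degree $q^L$. But $\deg h\le\deg x'+q^n\deg x<q^L$. Hence $h=0$.
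\end{proof}

\begin{prop}\label{comp}
The set $C_t=\{(f(t),h,f(h)):f\in k[t],\ h\in K\}$ is $\sigma$-diophantine.
\end{prop}

\begin{proof}
Numerators and denominators are taken in lowest terms. Let $f\in k[t]$ and $g,h\in K$. We claim that $g=f(h)$ if and only if there are $n,n'\ge0$ and $P\in k[t]$ such that
\begin{enumerate}
\item $P$ is coprime to the denominator of $h$;
\item $P$ divides the numerators of $t_n-h$ and $\sigma^nf-g$;
\item $\deg h\le\deg t_{n'}$ and $\deg P>\deg g+\deg\sigma^{n'}f$.
\end{enumerate}
These conditions are $\sigma$-diophantine by Corollary~\ref{degrees} and Lemma~\ref{sigman}.

Suppose they hold. At the roots of $P$ the function $h$ is regular and $t_n\equiv h\pmod P$. So $g\equiv f(t_n)\equiv f(h)\pmod P$. By (3), $\deg(g-f(h))<\deg P$, and hence $g=f(h)$.

For the converse, fix $n'$ with $\deg h\le q^{n'}$. For large $n$, let $P_n$ be the largest factor of the numerator of $t_n-h$ that is coprime to the denominator of $h$. It satisfies (1) and (2) with $g=f(h)$. It remains to show that $\deg P_n$ is unbounded.

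Let $B$ consist of $\infty$ and the poles of $h$. Since $\deg(t_n-h)\to\infty$, it suffices to bound $\ord_z(t_n-h)$ from above, for all $z\in B$ at once and for infinitely many $n$. If $z\in B\setminus\TT$, this order is negative. If $z\in B\cap\TT$, then for large $N$ we have $\varphi^N(z)=\infty$, with ramification index independent of $N$ by (N1). So there is a constant $A$ such that
\[
\ord_z(t_{N+i}-t_{N+j})=\ord_z\sigma^N(t_i-t_j)\le A
\]
for all $z\in B\cap\TT$, all $0\le i<j\le|B|$ and all large $N$. For each such $z$, at most one of the $|B|+1$ functions $t_{N+i}-h$ has order greater than $A$ at $z$. Hence one of them has order at most $A$ at all these points.
\end{proof}

\begin{cor}\label{compgeneral}
Without assuming \textup{(N1)--(N3)}, the set $C_t$ is $\sigma$-diophantine. So are $k[t]$, $k[1/t]$ and the relations of Corollary~\ref{degrees}.
\end{cor}

\begin{proof}
A set that is diophantine for a power of $\sigma$ is $\sigma$-diophantine.

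Let $\tau$ be another generator of $K$. Then $(x,h,g)\in C_t$ if and only if there is $F$ with $(F,t,x)\in C_\tau$ and $(F,h,g)\in C_\tau$. So the choice of generator does not matter.

Let $k'/k$ be finite. A basis of $k'$ over $k$ identifies $k'(t)$ with a power of $K$ on which $\sigma$ acts coordinatewise. A system of equations over $k'(t)$ then becomes a system over $K$. The set $C_t$ for $k$ is the intersection of $K^3$ with the corresponding set for $k'$.

The first statement now follows from Lemma~\ref{normalize} and Proposition~\ref{comp}. Taking $h=t$ and $h=1/t$ defines $k[t]$ and $k[1/t]$. The proof of Corollary~\ref{degrees} used nothing else.
\end{proof}

From now on $k$ and $\varphi$ are arbitrary, as in the introduction.

\subsection{Coding finite systems of equations}

For $n\in\NN$ put $G_n=t(t-1)\cdots(t-n)$. Let $\BB_n$ be the set of polynomials of degree at most $n$ that map $\{0,\ldots,n\}$ into itself. By interpolation, $\BB_n$ is a finite subset of $\QQ[t]$ with one element for each self-map of $\{0,\ldots,n\}$.

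\begin{lem}\label{coding}
\leavevmode
\begin{enumerate}
\item The set of pairs $(n,G)$ with $n\in\NN$ and $G\in k^\times G_n$ is $\sigma$-diophantine.
\item Fix $r$. Every listable set $\LL$ of tuples $(d,n,a_1,\ldots,a_r)$ with $d,n\in\NN$ and $a_i\in\BB_n$ is $\sigma$-diophantine.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider the conditions $n\in k$, $G\in k[t]\setminus k$ and
\[
(t-n)\,G(t+1)=(t+1)\,G(t).
\]
They hold for the stated pairs. Conversely, comparing the second highest coefficients gives $\deg G=n+1$, so $n\in\NN$. Then $G/G_n$ is invariant under $t\mapsto t+1$, and hence constant.

For (2), note first that a polynomial $a$ lies in $\BB_n$ if and only if $\deg a<\deg G_n$ and $G_n$ divides $G_n\circ a$. This is a $\sigma$-diophantine condition on $(n,a)$.

Let $\LL^*$ be the set of tuples $(d,n,b,a_1(b),\ldots,a_r(b))$, where $(d,n,a_1,\ldots,a_r)\in\LL$ and $b\in\NN$ is such that evaluation at $b$ is injective on $\BB_n$. This is a listable subset of $\QQ^{r+3}$. Since $\NN$ is $\sigma$-diophantine by (1), the DPRM theorem shows that $\LL^*$ is $\sigma$-diophantine. For each $n$, all large $b$ have the required injectivity. So a tuple with $a_i\in\BB_n$ lies in $\LL$ if and only if $(d,n,b,a_1(b),\ldots,a_r(b))\in\LL^*$ for some $b$.
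\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $D$ is $\sigma$-diophantine. Bound the degrees of all unknowns by $d$, clear denominators, and compare coefficients of $t$. This gives a system over $k$ that is computable from $d$. Its parameters are the coefficients of $\varphi$ and of the given equations. The nonvanishing of a denominator $\sum b_it^i$ is expressed by an equation $\sum b_iy_i=1$. Hence $D$ is $k$-listable.

Conversely, let $\gamma$ and $(d_j,\Sigma_j)$ describe $D\subseteq K^m$ as in Definition~\ref{listable}. Fix $j$ and write $d=d_j$. Add to $\Sigma_j$ variables for the values at $0,\ldots,d$ of the $2m$ polynomials described by the coefficient vector. These values are integer linear combinations of the coefficients.

Introduce further variables for intermediate sums and products. We obtain, effectively, an equivalent system in variables $\xi_0,\ldots,\xi_n$ that consists of
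\[
\xi_0=0,\qquad\xi_1=1,\qquad\xi_{1+i}=\gamma_i\quad(1\le i\le e)
\]
and equations of the form $\xi\xi'+\xi''=\xi'''$. After adding unused variables and trivial equations, we may assume that $n\ge d$ and that the latter equations are
\[
\xi_{a_1(l)}\,\xi_{a_2(l)}+\xi_{a_3(l)}=\xi_{a_4(l)}\qquad(0\le l\le n),
\]
with $a_1,\ldots,a_4\in\BB_n$. Choose $b_1,\ldots,b_{2m}\in\BB_n$ so that $\xi_{b_i(l)}$ is the variable for the value of the $i$-th polynomial at $l$, for $0\le l\le d$.

As $j$ varies, the tuples $(d,n,a_1,\ldots,a_4,b_1,\ldots,b_{2m})$ form a listable set $\LL$. We claim that $x\in D$ if and only if there are a tuple in $\LL$ and polynomials $\Xi,f_1,\ldots,f_{2m}\in k[t]$ such that
\begin{gather*}
\Xi(0)=0,\qquad\Xi(1)=1,\qquad\Xi(1+i)=\gamma_i\quad(1\le i\le e),\\
(\Xi\circ a_1)(\Xi\circ a_2)+\Xi\circ a_3\equiv\Xi\circ a_4\pmod{G_n},\\
\deg f_i<\deg G_d,\qquad f_i\equiv\Xi\circ b_i\pmod{G_d}\qquad(1\le i\le2m),\\
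f_{m+i}\ne0,\qquad x_if_{m+i}=f_i\qquad(1\le i\le m).
\end{gather*}
Indeed, every $\xi\in k^{n+1}$ has the form $(\Xi(0),\ldots,\Xi(n))$. The first two lines say that this vector solves the system. A polynomial of degree at most $d$ is determined by its values at $0,\ldots,d$. So the third line says that the $f_i$ are the polynomials described by this solution, and the last line says that they represent $x$.

All these conditions are $\sigma$-diophantine by Corollary~\ref{compgeneral} and Lemma~\ref{coding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sint}]
Let $\pi$ be the product of the monic irreducible polynomials that define the finite primes of $S$. Then $x\in\OO_S$ if and only if $x=f/\pi^j$ for some $j\ge0$ and $f\in k[t]$, with $\deg f\le j\deg\pi$ in case $\infty\notin S$.

On the other hand, $x\notin\OO_S$ if and only if $x=f/g$ for polynomials $f$ and $g\neq0$ such that one of the following holds:
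\begin{itemize}
\item $\infty\notin S$ and $\deg f>\deg g$;
\item some monic polynomial of positive degree divides $g$ and is coprime to $\pi f$.
\end{itemize}
Once all degrees are fixed, each of these conditions is an existential condition on coefficients, computable from the degrees. So $\OO_S$ and its complement are $k$-listable, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fg}]
A finitely generated field is computable. Searching for solutions shows that a $k$-listable set is listable. Conversely, take $\gamma_1,\ldots,\gamma_e$ to be generators of $k$. Each element of a listable set is then cut out by a system that can be computed from it, so the set is $k$-listable. Now apply Theorem~\ref{main}.

Let $k$ be a number field. Factorization in $k[t]$ decides whether an element of $K$ is a square. Next, $x$ is a norm from $K(\sqrt y)$ exactly when the quaternion algebra $(x,y)$ splits. By Faddeev's exact sequence \cite[\S6.4]{GS}, this happens if and only if all its residues are trivial and its specialization splits at one point of $k$ where $x$ and $y$ are units. There are finitely many residues to test, each a square class in a number field. The specialization is tested with finitely many Hilbert symbols. So both sets are decidable, and hence listable.
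\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996), 20--34.

\bibitem{BB} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\ZZ$ in $\QQ$}, arXiv:2611.16130.

\bibitem{DD} N. Daans and P. Dittmann, \emph{Universally defining subrings in function fields}, arXiv:2404.02749.

\bibitem{DF} S. Dembner and C. Franklin, \emph{$\CC(t)$ has the strict order property}, arXiv:2611.30227.

\bibitem{Dem07} J. Demeyer, \emph{Recursively enumerable sets of polynomials over a finite field are Diophantine}, Invent. Math. \textbf{170} (2007), 655--670.

\bibitem{Dem10} J. Demeyer, \emph{Diophantine sets of polynomials over number fields}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2715--2728.

\bibitem{Den78} J. Denef, \emph{Diophantine sets over $\ZZ[T]$}, Proc. Amer. Math. Soc. \textbf{69} (1978), 148--150.

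\bibitem{EM} K. Eisentr\"ager and T. Morrison, \emph{Universally and existentially definable subsets of global fields}, arXiv:1609.09787.

\bibitem{Feh} A. Fehm, \emph{Existential definability in $\FF_p(t)$}, arXiv:2612.11560, with the companion paper cited there.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Kol} J. Koll\'ar, \emph{Diophantine subsets of function fields of curves}, Algebra Number Theory \textbf{2} (2008), 299--311.

\bibitem{Mat70} Yu. V. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{Mil} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Nor} D. G. Northcott, \emph{Periodic points on an algebraic variety}, Ann. of Math. \textbf{51} (1950), 167--177.

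\bibitem{PV} H. Pasten and X. Vidaux, \emph{Diophantine sets over global function fields}, arXiv:2611.31218.

\bibitem{Ph91} T. Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. \textbf{103} (1991), 1--8.

\bibitem{Vid} C. R. Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc. Amer. Math. Soc. \textbf{120} (1994), 249--253.

\end{thebibliography}

\end{document}
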